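\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ia}{\overline{\alpha}}

\begin{document}

\title{\sc A Short Proof of Multivariate Ironing\\ in Principal--Agents Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bedard, Goeree, and Sun (2023) solve a class of principal-agents problems by ironing a multivariate virtual value with respect to a majorization order. We give a short, self-contained proof of their theorem. Among the functions that majorize the virtual value, we take the one with the smallest second moment and compare it with the virtual value itself. One summation by parts then shows that ironing preserves the average on every bunch. The proof needs no $T$-transforms, multipliers, duality theorems, or results on isotonic regression. It covers any finite partially ordered type set and extends to continuous types.
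\end{abstract}

\section{Introduction}

A principal takes a single decision, such as the quality of a product, that affects several privately informed agents. Ex post incentive compatibility requires the decision to rise with each agent's type. Once transfers are eliminated, the principal solves
\begin{equation}\label{original}
\max_{\substack{q\,:\,\X\,\rightarrow\,\R_{\geq0}\\ q\text{ non-decreasing}}}\ \E\bigl[q(\x)\alpha(\x)-C(q(\x))\bigr]
\end{equation}
where $\X$ is the set of type profiles, ordered coordinate by coordinate, $\alpha$ is the virtual value, and $C$ is a convex cost function.

If $\alpha$ is non-decreasing, the principal can optimize one profile at a time. The main result of \citet[Theorem 2]{BGS}, henceforth BGS, is that she can always do so, provided she first replaces $\alpha$ with an ironed function $\ia$. Among the functions that majorize $\alpha$, the ironed function minimizes $\E[\phi(g)]$ for all strictly convex $\phi$ at once. It is non-decreasing, it is minimal in the majorization order, and on each of its level sets it equals the average of $\alpha$.

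The averaging property is the crux, because it ensures that ironing does not overstate the principal's payoff. We obtain it from the observation that \textit{$\alpha$ majorizes itself}. Let $\ia$ minimize $\E[g^2]$ among the functions that majorize $\alpha$. A step from $\ia$ toward $\alpha$ is feasible and cannot lower the objective, so
\[
\E[\ia(\ia-\alpha)]\,\leq\,0.
\]
Summation by parts writes the left side as a combination, with positive weights, of the slacks in the majorization constraints for the sets $\{\ia\leq t\}$. Slacks are non-negative, so all of them vanish. This is the averaging property. Each of the other claims takes a few lines.

\subsection{Related Literature}

Univariate ironing is due to \citet{MussaRosen} and \citet{Myerson}. To prove the multivariate theorem, BGS represent majorizing functions by transfers between adjacent types and apply the Kuhn--Tucker conditions to these transfers. They derive minimality from a separate theorem on orthogonal $T$-transforms. We need none of these three tools. We keep three elementary ideas from their proof: a single transfer to show monotonicity, the expansion of a monotone function in indicators of lower sets, and the final comparison of payoffs.

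Much of the theorem is older in another language. The closest work is \citet{BarlowBrunk}, who show that least-squares isotonic regression on a partial order solves a family of convex problems like \eqref{original} as well as their Fenchel duals; see also \citet[Chapter 1]{RWD} and, for general probability spaces, \citet{Brunk}. \citet[Remark 1]{Augias} reviews the link with univariate ironing. Isotonic regression gives the shortest earlier route to the theorem that we know, and Section \ref{sec:RLS} compares it with ours. Our tangent-line argument for general $\phi$ comes from this literature. Isotonic regression can also be built recursively from lower sets of least average \citep{RWD} or one threshold at a time \citep{JMZ}.

That one point can minimize many convex objectives is also known for network flows \citep{Veinott} and base polyhedra \citep{Fujishige}. Proofs for base polyhedra use exchanges within tight sets or the greedy algorithm. Our Lemma \ref{parts} is the counterpart of the optimality condition for linear programs in \citet[Section 3]{Bach}. Here no greedy solution has to be constructed, since $\alpha$ meets all constraints with equality.

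Our contribution is thus a shorter route to a known result. The ingredients are classical, including the device of testing a projection onto a cone against the cone's apex. We have not seen them combined in this way to prove the ironing theorem.

\subsection{Organization}

Section \ref{sec:maj} defines majorization and states the one lemma we use. Section \ref{sec:iron} states the theorem, Section \ref{sec:RLS} relates it to least squares, and Section \ref{sec:cont} treats continuous types. Section \ref{sec:conc} concludes, and Appendix \ref{app} contains the proofs.

\section{Majorization and Ironing}

Until Section \ref{sec:cont}, $\X$ is a finite partially ordered set and profile $\x$ has probability $f(\x)>0$.\footnote{Full support is implicit in BGS, who divide by $f$. Without it, uniqueness can only be claimed on the support.} BGS take $\X$ to be a product of ordered sets and types to be independent, but we use neither assumption. Write $\E[g]=\sum_{\x}f(\x)g(\x)$ and $\|g\|^2=\E[g^2]$, and let $I_S$ be the indicator of $S\subseteq\X$. We call $g$ non-decreasing if $g(\x)\leq g(\y)$ whenever $\x\leq\y$.

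\subsection{Multivariate Majorization}\label{sec:maj}

A set $L\subseteq\X$ is a \textit{lower set} if it contains every profile below any of its members. A set is \textit{ultramodular} if it contains every profile between two of its members, and a partition is ultramodular if each cell is. These terms and the next definition follow BGS.

\begin{definition}\label{def:maj}
A function $g$ \textbf{majorizes} $k$, written $g\succ k$, if $\E[g]=\E[k]$ and $\E[gI_L]\leq\E[kI_L]$ for every lower set $L$. A non-decreasing $h\succ\alpha$ is a \textbf{minimal element} if the only non-decreasing $g$ with $h\succ g\succ\alpha$ is $g=h$.
\end{definition}

The following lemma is summation by parts, together with its case of equality.

\begin{lemma}\label{parts}
If $g\succ k$ and $h$ is non-decreasing, then $\E[h(g-k)]\geq0$. If equality holds, then $\E[\psi(h)(g-k)]=0$ for every real function $\psi$ on the range of $h$.
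\end{lemma}

\subsection{Multivariate Ironing}\label{sec:iron}

The aim is to replace \eqref{original} with the relaxed problem
\begin{equation}\label{relaxed}
\max_{q\,:\,\X\,\rightarrow\,\R_{\geq0}}\ \E\bigl[q(\x)\ia(\x)-C(q(\x))\bigr].
\end{equation}
Let $Q(t)$ be any maximizer of $tz-C(z)$ over $z\geq0$, when one exists. If $C$ is differentiable and strictly convex with $C'(0)=0$, this is the formula of BGS,
\[
Q(t)\,=\,C'^{-1}\bigl(\max\{t,0\}\bigr),
\]
and $Q(t)$ exists exactly when the right side is defined. Working with $Q$ also allows costs with kinks or linear pieces.

\begin{theorem}[Bedard, Goeree, and Sun]\label{main}
For every $\alpha:\X\rightarrow\R$ there is a function $\ia\succ\alpha$ with the following properties.
\begin{itemize}
\item[(i)] $\ia$ is non-decreasing, and its level sets $P(\x)=\{\y\,|\,\ia(\y)=\ia(\x)\}$ form an ultramodular partition of $\X$.
\item[(ii)] $\ia(\x)=\E[\alpha(\y)\,|\,\y\in P(\x)]$ for all $\x\in\X$.
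\item[(iii)] $\ia$ is a minimal element.
\item[(iv)] For every strictly convex $\phi:\R\rightarrow\R$, $\ia$ is the unique solution to
\begin{equation}\label{program}
\min_{g\,\succ\,\alpha}\ \E[\phi(g)].
\end{equation}
\item[(v)] Whenever it is defined, $q^*(\x)=Q(\ia(\x))$ solves both \eqref{original} and \eqref{relaxed}, and the two problems have the same value. If $C$ is strictly convex, neither problem has another solution.
\end{itemize}
\end{theorem}
BGS also require $\phi(0)=\phi'(0)=0$. We need neither this normalization nor differentiability of $\phi$.

\begin{example}[Comparing with $\alpha$]
{\em Consider Example 1 of BGS, which has two agents, two types each, and equally likely profiles. Let
\[
\alpha=\begin{pmatrix}6&0\\0&6\end{pmatrix},\qquad
h=\begin{pmatrix}1&4\\1&6\end{pmatrix},\qquad
\ia=\begin{pmatrix}2&2\\2&6\end{pmatrix}.
\]
Both $h$ and $\ia$ are minimal elements, and the comparison with $\alpha$ tells them apart. On the lower set $\{h\leq1\}$ the majorization constraint has slack $(6-2)/4=1$, and $h$ then jumps by $3$. On $\{h\leq4\}$ there is no slack. Hence $\E[h(h-\alpha)]=3>0$, and a small step from $h$ toward $\alpha$ lowers the second moment. The step destroys monotonicity, but \eqref{program} does not impose it. In contrast, $\E[\ia(\ia-\alpha)]=0$.}\hfill$\blacksquare$
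\end{example}

\subsection{Restricted Least Squares}\label{sec:RLS}

BGS note that ironing can be done by least squares. Indeed, if $h$ is non-decreasing, part (ii) and Lemma \ref{parts} give $\E[(h-\ia)(\ia-\alpha)]=\E[h(\ia-\alpha)]\geq0$, so
\[
\|h-\alpha\|^2\,\geq\,\|h-\ia\|^2+\|\ia-\alpha\|^2.
\]
Thus $\ia$ is the non-decreasing function closest to $\alpha$, i.e.\ its isotonic regression.

The classical route runs in the opposite direction. It starts from this auxiliary problem and shows that its solution majorizes $\alpha$. It proves the averaging property as a separate lemma, by perturbing the solution on one level set and checking that monotonicity survives. It then passes to \eqref{program}, which requires summation by parts to identify the lower-set constraints with the dual of the cone of monotone functions.

Our proof stays within the feasible set of \eqref{program} and reads the averaging property off the summation by parts that is needed anyway. The auxiliary problem and the perturbation lemma drop out, and (i), (ii), and (iii) become three substitutions into one inequality. Both routes use one projection and end with the same verifications. The saving over a pared-down isotonic argument is therefore modest, while the saving over the original proof is substantial.

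\subsection{Continuous Types}\label{sec:cont}

Now let $\X=[0,1]^N$, let the type distribution be absolutely continuous, and let $\alpha$ be bounded. All sets and functions are Borel, and Definition \ref{def:maj} applies to integrable functions. Partition $\X$ into dyadic cubes of side $2^{-n}$, using intervals that are closed on the left, and order the cubes by their lowest corners. Let $\ia_n$ be the step function obtained by applying Theorem \ref{main} to the conditional means of $\alpha$ on the cubes of positive probability.

\begin{theorem}\label{cont}
Theorem \ref{main} holds for continuous types, with uniqueness up to null sets and with (ii) read as $\ia=\E[\alpha\,|\,\ia]$. Moreover, $\|\ia_n-\ia\|\rightarrow0$, so a subsequence of $\ia_n$ converges to $\ia$ almost surely.
\end{theorem}
This includes Theorem 3 of BGS. The cubes serve only to establish monotonicity and convergence. The rest of the proof is as in the finite case.

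\section{Conclusion}\label{sec:conc}

Multivariate ironing follows from one first-order condition and one summation by parts. The proof also shows why the choice of $\phi$ and $C$ does not matter. The majorization constraint binds on every set $\{\ia\leq t\}$, so $\alpha$ and $\ia$ give the same expected product with any function of $\ia$. The slope of $\phi$ at $\ia$ and the optimal decision $Q(\ia)$ are two such functions.

\appendix

\section{Proofs}\label{app}

\noindent\textbf{Proof of Lemma \ref{parts}.}
Let $t_1<\dots<t_m$ be the values of $h$. Each $L_j=\{h\leq t_j\}$ is a lower set, so $s_j=\E[(k-g)I_{L_j}]\geq0$. Since $\psi(h)=\psi(t_m)-\sum_{j<m}(\psi(t_{j+1})-\psi(t_j))I_{L_j}$ and $\E[g-k]=0$,
\[
\E[\psi(h)(g-k)]\,=\,\sum_{j<m}\bigl(\psi(t_{j+1})-\psi(t_j)\bigr)s_j.
\]
For $\psi(t)=t$ the sum is non-negative, and it is zero only if every $s_j$ is zero. In that case it is zero for every $\psi$.\hfill$\blacksquare$

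\bigskip

\noindent\textbf{Proof of Theorem \ref{main}.}
The set $K=\{g\,|\,g\succ\alpha\}$ is closed and convex and contains $\alpha$. Let $\ia$ be its point of least norm. The derivative of $\|\ia+s(g-\ia)\|^2$ at $s=0$ is then non-negative for $g\in K$, i.e.
\begin{equation}\label{foc}
\E[\ia(g-\ia)]\,\geq\,0\qquad\text{for all }g\succ\alpha.
\end{equation}

(i) For $\x\leq\y$, take $g=\ia-I_{\{\x\}}/f(\x)+I_{\{\y\}}/f(\y)$. It majorizes $\alpha$ because the mean is unchanged and any lower set containing $\y$ contains $\x$. Now \eqref{foc} reads $\ia(\y)-\ia(\x)\geq0$. So $\ia$ is non-decreasing, and it is therefore constant between any two ordered profiles where it takes the same value.

(ii) Take $g=\alpha$ in \eqref{foc} to get $\E[\ia(\ia-\alpha)]\leq0$. As $\ia$ is non-decreasing and $\ia\succ\alpha$, we are in the equality case of Lemma \ref{parts}. Hence
\begin{equation}\label{nogap}
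\E[\psi(\ia)\,\ia]\,=\,\E[\psi(\ia)\,\alpha]\qquad\text{for every }\psi.
\end{equation}
Choosing $\psi$ to be the indicator of the value $\ia(\x)$ gives (ii).

(iii) Take a non-decreasing $g$ with $\ia\succ g\succ\alpha$. Lemma \ref{parts} gives $\E[g(\ia-g)]\geq0$. Adding \eqref{foc} yields $-\|g-\ia\|^2\geq0$, so $g=\ia$.

(iv) Let $\psi$ be the right derivative of $\phi$, so that $\psi(\ia)$ is non-decreasing. For $g\succ\alpha$ with $g\neq\ia$, strict convexity, \eqref{nogap}, and Lemma \ref{parts} give in turn
\[
\E[\phi(g)]-\E[\phi(\ia)]\,>\,\E[\psi(\ia)(g-\ia)]\,=\,\E[\psi(\ia)(g-\alpha)]\,\geq\,0.
\]

(v) Optimality of $Q(s)$ and $Q(t)$ implies $(t-s)(Q(t)-Q(s))\geq0$, so $q^*=Q(\ia)$ is non-decreasing. It solves \eqref{relaxed} by the definition of $Q$. For any non-decreasing $q\geq0$, Lemma \ref{parts}, this optimality, and \eqref{nogap} give in turn
\[
\E[q\alpha-C(q)]\,\leq\,\E[q\ia-C(q)]\,\leq\,\E[q^*\ia-C(q^*)]\,=\,\E[q^*\alpha-C(q^*)].
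\]
If $C$ is strictly convex, the second inequality is strict for every $q\neq q^*$, monotone or not.\hfill$\blacksquare$

\bigskip

\noindent\textbf{Proof of Theorem \ref{cont}.}
We first extend Lemma \ref{parts}. A non-decreasing $h$ lies between $h(\mathbf{0})$ and $h(\mathbf{1})$, so it is bounded. For $g\succ k$, Fubini's theorem gives
\[
\E[h(g-k)]\,=\,\int_{-\infty}^{\infty}\E\bigl[(k-g)I_{\{h\leq t\}}\bigr]\,dt.
\]
The integrand is non-negative and right-continuous, so if the integral is zero, the integrand is zero for all $t$. Then $\E[g-k\,|\,h]=0$. The lemma thus holds for all Borel $\psi$ that are bounded on the range of $h$.

The set $K=\{g\in L^2\,|\,g\succ\alpha\}$ is closed and convex and contains $\alpha$. Its unique point $\ia$ of least norm satisfies \eqref{foc} for all $g\in K$. We show that $\ia_n\rightarrow\ia$ and that $\ia$ has a non-decreasing version.

Define $K_n$ like $K$, but using only lower sets that are unions of cubes of side $2^{-n}$. Averaging over these cubes maps $K_n$ into itself and does not raise the norm, so $\ia_n$ is the point of least norm in $K_n$.

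The sets $K_n$ decrease, and their intersection is $K$. To see the latter, fix a lower set $L$ and let $L_n$ be the union of the cubes that meet it. A cube meets $L$ exactly when its lowest corner is in $L$, so $L_n$ is a lower set. The cubes form at most $N2^{n(N-1)}$ diagonals in direction $(1,\dots,1)$. If a cube meets $L$, all earlier cubes on its diagonal lie inside $L$. Hence $L_n\setminus L$ meets at most one cube per diagonal and has volume at most $N2^{-n}$. By absolute continuity, the constraints for the $L_n$ imply the constraint for $L$.

For $m\geq n$ we have $\ia_m\in K_n$, so the first-order condition \eqref{foc} for $K_n$ gives
\[
\|\ia_m-\ia_n\|^2\,\leq\,\|\ia_m\|^2-\|\ia_n\|^2.
\]
The norms $\|\ia_n\|$ increase and are at most $\|\ia\|$, so the sequence is Cauchy. Its limit lies in every $K_n$ and has norm at most $\|\ia\|$. The limit is therefore $\ia$.

Suppose $|\alpha|\leq M$. Then $|\ia_n|\leq M$ by Theorem \ref{main}(ii). On a null cube, set $\ia_n$ equal to its largest value on the non-null cubes below, or to $-M$ if there are none. Each $\ia_n$ is now non-decreasing on all of $\X$. The pointwise upper limit along an almost surely convergent subsequence is a non-decreasing version of $\ia$, which proves (i). The arguments for (ii)--(v) now apply as before, with the equality case of the lemma giving $\E[\ia-\alpha\,|\,\ia]=0$.\hfill$\blacksquare$

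\end{document}
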